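# Three-Dimensional Spectrum and Free Expansion of a Rotating Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within rotational hydrodynamics we study a three-dimensional condensate in a harmonic plus quartic trap, below and above the centrifugal limit. We obtain the exact centers and variances of the breathing and quadrupole lines, and the line shape of the breathing mode in the elongated limit. For an annular condensate we bound the acoustic frequencies from both sides and express the slow waves of a thin ring by Mathieu functions. We also derive bounds on the aspect ratio which hold during the whole free expansion.

## I. Introduction

A harmonic trap cannot hold a Bose-Einstein condensate (BEC) whose rotation frequency $\Omega$ exceeds the radial trap frequency $\omega_\perp$. An additional quartic potential removes this limit, as demonstrated in the Paris experiment [1,2]. At still faster rotation the cloud becomes a ring [3], which has since been observed in a shell-shaped trap [4].

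Kling and Pelster [5] calculated three eigenfrequencies and the free expansion for the three-dimensional Paris trap. Their Gaussian ansatz is restricted to $\Omega\le\omega_\perp$, omits the Coriolis force, and has no error estimate. The most detailed treatments which include this force are two-dimensional. Stock et al. [2] computed the monopole frequency of an infinite cylinder. Cozzini, Fetter, Jackson, and Stringari [6] found the high-lying spectrum of a thin planar ring and estimated its slow sound waves. Further sum-rule and numerical results for planar systems are given in Ref. [7]. In three dimensions, De Silva [8] used a truncated polynomial ansatz, which predicts an instability at large anharmonicity.

Here we treat the three-dimensional problem with the Coriolis force and control the error of each approximation to the hydrodynamic equations. Section II states these equations and Section III collects the equilibrium properties. In Section IV we first derive a variational principle, exact line centers and variances, and the breathing line shape of an elongated cloud. We then solve the annular regime and bound the expansion. Numbers are evaluations of our formulas for the Paris parameters.

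## II. Hydrodynamic Formalism

We measure energies per atomic mass $M$. In the rotating frame the potential is

$$V=\frac a2r^2+\frac K4r^4+\frac{\omega_z^2}{2}z^2,\qquad a=\omega_\perp^2-\Omega^2,\tag{1}$$

with $r^2=x^2+y^2$ and $K>0$. The Paris values are $\omega_\perp=2\pi\cdot64.8$ Hz, $\omega_z=2\pi\cdot11.0$ Hz, $MK=2.6\cdot10^{-11}\,{\rm Jm^{-4}}$, and $N=3\cdot10^5$ atoms of $^{87}$Rb with scattering length $a_s\approx5$ nm.

We describe the density $n$ by $h=gn/M$, where $g=4\pi\hbar^2a_s/M$. In the Thomas-Fermi (TF) regime, averaging over the vortex lattice leads to rotational hydrodynamics [9],

$$\partial_th+\nabla\cdot(h\mathbf v)=0,\qquad \partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v+2\boldsymbol\Omega\times\mathbf v=-\nabla(V+h),\tag{2}$$

with $\boldsymbol\Omega=\Omega\mathbf e_z$. All our spectral results refer to this standard model. It neglects the quantum pressure and the elasticity of the lattice, and it does not describe a giant vortex.

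## III. Static Properties

The equilibrium is $\mathbf v=0$ and $h=\mu-V$ wherever this is positive. With $s=r^2$ and $s_0=-a/K$, completing the square gives

$$h=h_0H,\qquad H=1-u^2-w^2,\qquad u=\frac{s-s_0}{S},\qquad w=\frac zZ,\tag{3}$$

where $S^2=s_0^2+4\mu/K$ and $h_0=KS^2/4=\omega_z^2Z^2/2$. The volume element is $\frac12SZ\,du\,dw\,d\phi$, and the cloud occupies the part $u\ge-s_0/S$ of the unit disk.

For $s_0>S$ it occupies the whole disk and is therefore a ring. The normalization then fixes $S=S_h$ independently of $\Omega$, and the ring exists for $\Omega>\Omega_h$, where

$$S_h^4=\frac{32\sqrt2\,\hbar^2a_sN\omega_z}{\pi M^2K^{3/2}},\qquad \Omega_h^2=\omega_\perp^2+KS_h.\tag{4}$$

For the Paris trap $\Omega_h=1.07\,\omega_\perp$. This frequency was interpreted as the onset of an instability in Ref. [5], but it only marks the opening of the hole [3]. We leave out the single value $\Omega=\Omega_h$, at which the surface of the cloud is not smooth.

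Let $\langle\cdot\rangle$ denote the average with weight $h$. We will need

$$\bar s=\frac{\langle s^2\rangle}{\langle s\rangle},\qquad \sigma^2=\frac{\langle s^3\rangle}{\langle s\rangle}-\bar s^2,\qquad \omega_r^2=a+K\bar s.\tag{5}$$

These are elementary, since integrating over $w$ leaves the weight $(1-u^2)^{3/2}$. An integration by parts shows $\langle\boldsymbol\xi\cdot\nabla V\rangle=\frac12\langle h\nabla\cdot\boldsymbol\xi\rangle$ for any smooth field $\boldsymbol\xi$. The choices $\boldsymbol\xi_\perp=r\mathbf e_r$ and $\boldsymbol\xi_z=z\mathbf e_z$ yield

$$\omega_r^2\langle r^2\rangle=2\omega_z^2\langle z^2\rangle=\langle h\rangle.\tag{6}$$

At the critical rotation $\Omega=\omega_\perp$ the cloud fills half of the disk, so $S=2^{1/4}S_h$ and

$$\langle s\rangle=\frac{16S}{15\pi},\quad \langle z^2\rangle=\frac{Z^2}{6},\quad \bar s=\frac{5\pi S}{32},\quad \sigma^2=\Big(\frac27-\frac{25\pi^2}{1024}\Big)S^2.\tag{7}$$

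Here the Paris parameters give $KS=0.174\,\omega_\perp^2$.

## IV. Dynamic Properties

We linearize (2) and write $f$ for the perturbation of $h$. The pair $\Psi=(f,\mathbf v)$ obeys

$$i\partial_t\Psi=\mathcal H\Psi=\big(-i\nabla\cdot(h\mathbf v),\,-i\nabla f-2i\boldsymbol\Omega\times\mathbf v\big),\qquad \|\Psi\|^2=\int d^3x\,\big(|f|^2+h|\mathbf v|^2\big).\tag{8}$$

The gradient is defined on the space of square-integrable $f$ with $\int h|\nabla f|^2<\infty$. Because $h$ vanishes linearly on a smooth surface, polynomials are dense in this space and its embedding in $L^2$ is compact [10]. Thus $\mathcal H$ consists of a closed operator, its adjoint, and a bounded Hermitian Coriolis term. It is self-adjoint, and its domain contains all pairs which are smooth up to the surface. Such formulations are familiar from the theory of rotating stars [11].

All frequencies are therefore real, for every $K$ and $\Omega$. For a Bose gas, the instability of Ref. [8] must be due to the truncation.

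Self-adjointness also supplies error bounds. If a self-adjoint operator $A$ satisfies $\|(A-\lambda)\Psi\|\le\Sigma\|\Psi\|$, then its spectrum meets $[\lambda-\Sigma,\lambda+\Sigma]$. Moreover, at most a fraction $1/p^2$ of the spectral weight of $\Psi$ lies farther than $p\Sigma$ from $\lambda$.

For a mode proportional to $e^{i(m\phi-\omega t)}$ we abbreviate $\Delta=\omega^2-4\Omega^2$ and $\gamma=2m\Omega/\omega$. The transverse Euler equations give

$$v_r=-\frac{i\omega}{\Delta}\Big(\partial_r-\frac\gamma r\Big)f,\qquad v_\phi=\frac1\Delta\Big(\frac{m\omega}{r}-2\Omega\,\partial_r\Big)f,\tag{9}$$

and the remaining two equations are

$$f+\frac1\Delta\Big[\nabla_\perp\cdot(h\nabla_\perp f)-\gamma\frac{\partial_rh}{r}f\Big]+\frac i\omega\partial_z(hv_z)=0,\qquad \omega v_z=-i\partial_zf.\tag{10}$$

This problem is elliptic for $|\omega|>2\Omega$, where we call the modes acoustic. It is hyperbolic in the inertial band $|\omega|<2\Omega$.

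### A. Variational Method

By the symmetry $(\omega,m)\to(-\omega,-m)$ it suffices to consider acoustic modes with $\omega>2\Omega$. The Coriolis term is diagonal in the basis $\mathbf e_r\pm i\mathbf e_\phi$, $\mathbf e_z$. Eliminating $\mathbf v$ in this basis, we find that $\omega$ is an eigenfrequency precisely when the quadratic form

$$Q_\omega[f]=\int d^3x\,h\left[\frac{|(\partial_r-m/r)f|^2}{2\omega(\omega-2\Omega)}+\frac{|(\partial_r+m/r)f|^2}{2\omega(\omega+2\Omega)}+\frac{|\partial_zf|^2}{\omega^2}\right]\tag{11}$$

has the eigenvalue 1 with respect to $\int|f|^2$.

By compactness its eigenvalues $E_1(\omega)\le E_2(\omega)\le\dots$ tend to infinity. They are continuous in $\omega$ and obey the min-max principle [12]. Inspection of (11) shows that $\omega Q_\omega$ is nonincreasing in $\omega$, and hence so is $\omega E_j(\omega)$.

Consequently each equation $E_j(\omega)=1$ has at most one root $\omega_j$, and these roots are all the acoustic frequencies. Restricting $f$ to $r^{|m|}e^{im\phi}$ times polynomials in $s$ and $z$ gives upper bounds on each $\omega_j$. They have elementary matrix elements and converge as the degree grows.

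### B. Low-Energy Excitations

A short modulation of the harmonic trap leaves $f=0$ and imprints a linear velocity field. We now determine the mean and the variance of the frequencies contained in such a state.

For an axisymmetric field $\boldsymbol\xi$ without azimuthal component we have $\mathcal H^2(0,\boldsymbol\xi)=(0,L\boldsymbol\xi)$ with

$$L\boldsymbol\xi=-\nabla\,\nabla\cdot(h\boldsymbol\xi)+4\Omega^2\xi_r\mathbf e_r.\tag{12}$$

Inserting (1) gives

$$L\boldsymbol\xi_\perp=(4\omega_\perp^2+6Ks)\boldsymbol\xi_\perp+2\omega_z^2\boldsymbol\xi_z,\qquad L\boldsymbol\xi_z=(a+Ks)\boldsymbol\xi_\perp+3\omega_z^2\boldsymbol\xi_z.\tag{13}$$

If $s$ is replaced by $\bar s$, these relations define a $2\times2$ matrix whose eigenvalues $\omega_\pm^2$ solve

$$(\omega^2-4\omega_\perp^2-6K\bar s)(\omega^2-3\omega_z^2)=2\omega_z^2\omega_r^2.\tag{14}$$

The eigenvectors are $\boldsymbol\xi_\pm=(\omega_\pm^2-3\omega_z^2)\boldsymbol\xi_\perp+2\omega_z^2\boldsymbol\xi_z$. The full operator leaves the remainder

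$$(L-\omega_\pm^2)\boldsymbol\xi_\pm=K(6\omega_\pm^2-16\omega_z^2)(s-\bar s)\,\boldsymbol\xi_\perp,$$

which is orthogonal to $\boldsymbol\xi_\perp$ and $\boldsymbol\xi_z$ by the definition of $\bar s$. Hence $\omega_\pm^2$ is the exact mean of $\omega^2$ in the state $(0,\boldsymbol\xi_\pm)$. With (6), the exact variance is

$$\Sigma_\pm^2=\frac{K^2\sigma^2(6\omega_\pm^2-16\omega_z^2)^2}{(\omega_\pm^2-3\omega_z^2)^2+2\omega_z^2\omega_r^2}.\tag{15}$$

For the quadrupole we set $\zeta=x+iy$, $\mathbf e_\pm=\mathbf e_x\pm i\mathbf e_y$, and $\mathbf v=\nabla\zeta^2=2\zeta\mathbf e_+$. Since $\mathbf e_z\times\mathbf e_+=-i\mathbf e_+$, we obtain

$$\mathcal H(\mathcal H+2\Omega)(0,\mathbf v)=\big(0,\,(2a+3Ks)\mathbf v+2K\zeta^3\mathbf e_-\big).$$

The last vector is pointwise orthogonal to $\mathbf v$ and has length $Ks|\mathbf v|$. Therefore

$$\text{mean of }\omega(\omega+2\Omega)=2a+3K\bar s,\qquad \text{variance}=K^2(\bar s^2+10\sigma^2).\tag{16}$$

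For $K\to0$ the variances vanish and we recover the harmonic results [9]. The means are sum rules of the kind used in Refs. [6,7], and the variances supply their error bars. The TF frequencies of Ref. [5] have the form of (14) and (16) with a Gaussian value of $\bar s$, but with $4a$ in place of $4\omega_\perp^2$ and $\omega^2$ in place of $\omega(\omega+2\Omega)$.

For the Paris trap at $\Omega=\omega_\perp$ we find $\omega_+=2.12\,\omega_\perp$ with $\Sigma_+=0.22\,\omega_\perp^2$, and $\omega_-=1.72\,\omega_z$. Without the Coriolis force, (14) would give $\omega_+=0.72\,\omega_\perp$. The measured frequency stays within about 8% of $2\omega_\perp$ [2].

The axial oscillation at $\Omega=\omega_\perp$ can be located more sharply than by (15). Take $f=w^2-(1-u^2)/3$ and $\omega=\sqrt3\,\omega_z\ne2\Omega$, and define $\mathbf v$ by the Euler equations. In the first equation of (10) the first and last terms cancel, leaving $4KS\,u(H-u^2)/(3\Delta)$. On the half disk $\int f^2=\pi/36$ and $\int u^2(H-u^2)^2=11\pi/384$, while $\|\Psi\|^2\ge2\|f\|^2$. The relative root-mean-square deviation from $\sqrt3\,\omega_z$ is thus at most $\sqrt{11/12}\,KS/|\Delta|$, which is 4.3% for the Paris trap.

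Equation (13) has a further exact consequence, because $K$ cancels in one combination:

$$L(\boldsymbol\xi_\perp-6\boldsymbol\xi_z)=\omega_B^2\boldsymbol\xi_\perp-16\omega_z^2\boldsymbol\xi_z,\qquad \omega_B^2=6\Omega^2-2\omega_\perp^2.$$

We take the scalar product with an arbitrary $m=0$ mode of frequency $\omega\neq0$, and use $\partial_t\langle r^2\rangle=2\langle\boldsymbol\xi_\perp\cdot\mathbf v\rangle$ and $\partial_t\langle z^2\rangle=2\langle\boldsymbol\xi_z\cdot\mathbf v\rangle$. The oscillation amplitudes then obey

$$(\omega^2-6\Omega^2+2\omega_\perp^2)\,\delta\langle r^2\rangle=(6\omega^2-16\omega_z^2)\,\delta\langle z^2\rangle.\tag{17}$$

One frequency and one amplitude ratio thus determine $\Omega$ without knowledge of $K$, $N$, or $a_s$. Furthermore, if $\omega_B^2=8\omega_z^2/3$, then $\boldsymbol\xi_\perp-6\boldsymbol\xi_z$ is an exact mode with $\omega=\sqrt{8/3}\,\omega_z$ for every anharmonicity.

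### C. Elongated Condensate

We next determine the whole spectral distribution of the radial compression $\boldsymbol\xi_\perp$ in the limit $\omega_z\to0$ at fixed $\mu$, $K$, and $\Omega$.

In the coordinates $(r,w)$ the profile $h$ is then fixed, and $\partial_z=\omega_z(2h_0)^{-1/2}\partial_w$. Since $L$ preserves polynomial fields, each normalized moment of $L$ in the state $\boldsymbol\xi_\perp$ is a polynomial in $\omega_z$. Its limit $M_n$ is the corresponding moment of

$$L_0(p\,\boldsymbol\xi_\perp)=\big[4\Omega^2p-4\partial_s^2(shp)\big]\boldsymbol\xi_\perp.$$

On a polynomial $p$ of degree $d$ in $s$, this operator raises $d$ by at most one. It multiplies the sum of the moduli of the coefficients by at most a constant times $(d+3)^2$. Hence $M_n\le{\rm const}^n(n!)^2$, and Carleman's condition $\sum M_n^{-1/2n}=\infty$ holds. For measures on a half line this condition makes the moment problem determinate, so convergence of the moments implies weak convergence [13]. The spectral distribution of $L$ therefore tends to that of $L_0$.

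The operator $L_0$ acts on each slice $w={\rm const}$ separately. For $\Omega\le\omega_\perp$ a slice is a disk with $h=\frac K4(s_+-s)(s-s_-)$, where $s_\pm=s_0\pm S\sqrt{1-w^2}$ and $s_-<0$. In terms of $Y=shp$ and $\varrho=s/s_+$, its eigenvalue problem reads

$$-K\varrho(1-\varrho)(s_+\varrho-s_-)\,Y''=\Delta\,Y,\qquad Y(0)=Y(1)=0.\tag{18}$$

The coefficient decreases strictly with $|w|$, and by the min-max principle so does every eigenvalue. For any $K>0$ and $\Omega\le\omega_\perp$, the limiting distribution therefore contains no sharp line.

At $\Omega=\omega_\perp$ the eigenvalues are $\Delta=KS\Lambda_j\sqrt{1-w^2}$, where the numbers $\Lambda_j$ are the Dirichlet eigenvalues of $-\varrho(1-\varrho^2)\,d^2/d\varrho^2$. A slice carries the weight $\int sh\,ds\propto(1-w^2)^2$. Within each slice the initial state $Y\propto\varrho(1-\varrho^2)$ has the same weights $c_j$ on the eigenfunctions. Changing variables from $w$ to $\Delta$ gives the line shape

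$$P(\Delta)=\frac{15}{8}\sum_j\frac{c_j}{KS\Lambda_j}\,\frac{x_j^5}{\sqrt{1-x_j^2}},\qquad x_j=\frac{\omega^2-4\Omega^2}{KS\Lambda_j},\tag{19}$$

where only terms with $0<x_j<1$ contribute.

The first term dominates. The inequality $\varrho(1-\varrho^2)\ge\varrho(1-\varrho)$ gives $\Lambda_j\ge j(j+1)$, so $\Lambda_2\ge6$. In the scalar product $\int Y_1'Y_2'\,d\varrho$ the trial function $\varrho(1-\varrho)$ has mean 3 and variance $3/5$. Temple's inequality [12] then gives $\Lambda_1\ge3-(3/5)/(6-3)$. Finally,

$$\sum_jc_j\Lambda_j=\frac{\int_0^1(1-3\varrho^2)^2d\varrho}{\int_0^1\varrho(1-\varrho^2)\,d\varrho}=\frac{16}{5}\ \ge\ c_1\Lambda_1+6(1-c_1).$$

Together these relations yield

$$2.8\le\Lambda_1\le3,\qquad c_1\ge7/8.\tag{20}$$

The cylinder calculation of Ref. [2] found $4\Lambda_1\simeq11.5$. According to (19), its frequency is the upper edge of an asymmetric band. Within this band $x_1$ has the mean $75\pi/256=0.92$ and the second moment $6/7$, hence the standard deviation $0.10$.

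For the Paris parameters this corresponds to a width of about $2\pi\cdot0.8$ Hz, or a dephasing time of about 0.2 s. This is compatible with the reported lifetime of more than 100 ms [2]. At finite $\omega_z$ the band consists of discrete lines, and (19) is their limiting envelope.

### D. Annular Condensate

For $\Omega>\Omega_h$ we define

$$X=\Omega^2-\omega_\perp^2,\qquad \varepsilon=\frac{S}{s_0}=\frac{\Omega_h^2-\omega_\perp^2}{\Omega^2-\omega_\perp^2}<1,\qquad \alpha=\frac X\Delta,\qquad \beta=\frac{\omega_z^2}{2\omega^2}.$$

We integrate the mixed terms of (11) by parts and drop the constant Jacobian. This gives a form on the unit disk,

$$Q_\omega=\int du\,dw\,\Big\{\alpha\big[(1+\varepsilon u)H|\partial_uf|^2+W|f|^2\big]+\beta H|\partial_wf|^2\Big\},\qquad W=\frac{m^2\varepsilon^2H}{4(1+\varepsilon u)}-\gamma\varepsilon u.\tag{21}$$

No approximation has been made so far.

At $\varepsilon=0$ the associated operator is $\mathcal L_0=-\alpha\,\partial_uH\partial_u-\beta\,\partial_wH\partial_w$. As in a harmonic trap [14], it is symmetric and does not raise the degree of a polynomial. It therefore has a complete set of polynomial eigenfunctions. Its eigenvalues $e_j(\alpha,\beta)$ are those of the finite matrices $T_n$ which act on the leading monomials $u^kw^l$ with $k+l=n$:

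$$T_n\,u^kw^l=[\alpha k(k+1)+\beta l(l+1)]u^kw^l+\alpha k(k-1)u^{k-2}w^{l+2}+\beta l(l-1)u^{k+2}w^{l-2}.\tag{22}$$

Let $\varpi_j>2\Omega$ denote the root of $e_j=1$. These reference frequencies solve the algebraic equations $\det(T_n-1)=0$. For $n=1$ they are $\omega_B$ and $\omega_z$, and for $n=2$ they obey

$$\begin{aligned}\varpi^4-(\omega_B^2+\omega_z^2)\varpi^2+4\Omega^2\omega_z^2&=0,\\ (\varpi^2-4\Omega^2-6X)(\varpi^2-3\omega_z^2)&=2X\omega_z^2,\end{aligned}\tag{23}$$

where only roots above $2\Omega$ are retained. For $\omega_z\to0$ the matrices become triangular and give $\varpi^2=4\Omega^2+k(k+1)X$, which is the planar Legendre spectrum of Ref. [6].

Now let $0<\varepsilon<1$ be arbitrary. Since $|\gamma|\le|m|$ and $H/(1+\varepsilon u)\le2$, we have $|W|\le|m|\varepsilon+m^2\varepsilon^2/2$. The factor $1+\varepsilon u$ lies between $1-\varepsilon$ and $1+\varepsilon$. The min-max principle therefore gives $|E_j(\varpi_j)-1|\le\eta_j$ with $\eta_j$ defined below. Because $\omega E_j(\omega)$ is nonincreasing, we conclude that

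$$\left|\frac{\omega_j}{\varpi_j}-1\right|\le\eta_j,\qquad \eta_j=\varepsilon+\frac{X\,(|m|\varepsilon+m^2\varepsilon^2/2)}{\varpi_j^2-4\Omega^2}.\tag{24}$$

The mode $\omega_j$ is guaranteed to exist if $(1-\eta_j)\varpi_j>2\Omega$. Finitely many labels $j$ have $e_j<1$ for all $\omega>2\Omega$ and thus no reference frequency. A mode with such a label, if present, tends to $2\Omega$ as $\varepsilon\to0$.

For $m=0$ we can say more. Here $W=0$, so $E_j$ lies between $e_j((1-\varepsilon)\alpha,\beta)$ and $e_j((1+\varepsilon)\alpha,\beta)$, and $e_j$ is nondecreasing in both arguments. Hence $E_j\le1$ at $\Delta=(1+\varepsilon)(\varpi_j^2-4\Omega^2)$ and $E_j\ge1$ at $\Delta=(1-\varepsilon)(\varpi_j^2-4\Omega^2)$. The same comparison shows that $E_j<1$ for all labels without a reference frequency. The axisymmetric acoustic modes are therefore in one-to-one correspondence with the $\varpi_j$, and

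$$1-\varepsilon\le\frac{\omega_j^2-4\Omega^2}{\varpi_j^2-4\Omega^2}\le1+\varepsilon\tag{25}$$

holds for every $j$ and every $\Omega>\Omega_h$.

We also calculate the leading correction for the fundamental radial branch, which has $f=u$ and the eigenvalue $2\alpha$. We keep $\Omega$, $\omega_\perp$, and $\omega_z$ fixed, and assume that no other eigenpolynomial even in $w$ has the frequency $\omega_B$. Analytic perturbation theory then applies [12]. Only even powers of $\varepsilon$ occur, since (21) is invariant under $(u,\varepsilon)\to(-u,-\varepsilon)$.

The operator is $\mathcal L_0+\varepsilon\mathcal L_1+\varepsilon^2\mathcal L_2+\dots$ with $\mathcal L_1=-\alpha(\partial_uuH\partial_u+\gamma u)$ and $\mathcal L_2=\alpha m^2H/4$. We have

$$\mathcal L_1u=\alpha\big[(3-\gamma)(u^2-\tfrac14)+(w^2-\tfrac14)-\tfrac\gamma4\big].$$

With $\nu=\beta/\alpha$, the equation $(\mathcal L_0-2\alpha)f_1=-\mathcal L_1u$ is solved by

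$$f_1=p_1(u^2-\tfrac14)+p_2(w^2-\tfrac14)-\frac\gamma8,\qquad p_2=\frac{\gamma-1}{4-10\nu},\qquad p_1=\frac{\gamma-3}{4}-\frac{\nu p_2}{2}.$$

The disk integrals of $u^2$, $u^4$, and $u^2w^2$ are $\pi/4$, $\pi/8$, and $\pi/24$. The second-order coefficient of the eigenvalue is thus

$$\frac{\int u\,(\mathcal L_1f_1+\mathcal L_2u)}{\int u^2}=\frac{\alpha}{12}\Big[(8-3\gamma)p_1+\gamma p_2+\frac32\gamma^2+m^2\Big].$$

Setting the eigenvalue equal to 1, we arrive at

$$\omega^2=6\Omega^2-2\omega_\perp^2+\frac{X\varepsilon^2}{12}\left[m^2+\gamma^2+4\gamma-6+\frac{2\nu(1-\gamma)^2}{2-5\nu}\right]+O(\varepsilon^4),\tag{26}$$

where now $\gamma=2m\Omega/\omega_B$ and $\nu=\omega_z^2/\omega_B^2$.

The leading term agrees with Ref. [6] and is independent of $m$. The correction lifts this degeneracy, splits the modes $\pm m$, and contains the coupling to the axial motion. As a check, it vanishes for $m=0$ and $\nu=3/8$, as the exact mode of Section IV B requires. Unlike (24) and (25), the expansion is not uniform near degeneracies such as $\nu=2/5$ or $\nu\to0$.

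### E. Slow Waves of the Ring

A thin ring also carries waves with $m\ne0$ and $\omega=O(\varepsilon)$. They lie in the inertial band, so we construct them directly and bound the remainder.

We put $\omega=2m\Omega\varepsilon/\Gamma$ with $\Gamma$ fixed, choose $f=F(u)e^{im\phi}$, and define $v_r$ and $v_\phi$ by (9). The terms of the first equation in (10) which do not contain $v_z$ then equal

$$F-\frac{X}{4\Omega^2}\big[HF''-2uF'+\Gamma uF\big]+O(\varepsilon).\tag{27}$$

We require the leading part to vanish when averaged over $w$:

$$\tfrac23(1-u^2)F''-2uF'+\Gamma uF=\frac{4\Omega^2}{X}F.\tag{28}$$

The substitution $u=\cos2\vartheta$, $F=Y(\vartheta)/\sin2\vartheta$ turns this into Mathieu's equation

$$Y''+\Big(4-\frac{24\Omega^2}{X}+6\Gamma\cos2\vartheta\Big)Y=0,\qquad Y(0)=Y(\pi/2)=0.$$

Its solutions are the functions ${\rm se}_{2j}(\vartheta,q)$ with $q=-3\Gamma$, and for them $F$ is an entire function of $u$. The characteristic values $b_{2j}(q)$ are even in $q$, equal $4j^2$ at $q=0$, and tend to $-\infty$ for large $q$ [15]. Thus a solution exists for every $j\ge1$.

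By (28), the leading part of (27) reduces to $-XF''\partial_w(wH)/(12\Omega^2)$. It is cancelled in (10) by the smooth axial velocity

$$v_z=-\frac{i\omega ZX}{12\Omega^2h_0}\,wF''(u)\,e^{im\phi}.$$

The remainder in the continuity equation is now $\omega\,O(\varepsilon)$. The remainder in the axial Euler equation is $\omega v_z$, whose relative norm is $O(\omega^2/\omega_z)$ because $Z/\sqrt{h_0}=\sqrt2/\omega_z$. The transverse equations hold exactly. At fixed $\Omega$, $\omega_\perp$, $\omega_z$, $m$, and $j$ we therefore have $\|(\mathcal H-\omega)\Psi\|=O(\varepsilon^2)\|\Psi\|$ for

$$\omega=\pm\frac{6|m|\Omega\,\varepsilon}{q_j},\qquad b_{2j}(q_j)=4-\frac{24\,\Omega^2}{\Omega^2-\omega_\perp^2}.\tag{29}$$

These states oscillate coherently for a number of periods which grows at least like $1/\varepsilon$. We do not claim that they are exact eigenmodes.

For $\Omega\gg\omega_\perp$ the condition is $b_{2j}(q_j)=-20$, or equivalently

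$$24=\cfrac{q^2}{36-\cfrac{q^2}{56-\cfrac{q^2}{84-\cdots}}}.$$

Its smallest positive root is $q_1\approx24.1$, so the fastest wave has $|\omega|\approx0.249\,|m|(\Omega_h^2-\omega_\perp^2)/\Omega$. The sum-rule estimate for a planar ring [6] has the coefficient $\sqrt2/6\approx0.236$.

### F. Free Expansion

After the trap is switched off we work in the laboratory frame, and averages refer to the instantaneous density. Let $R_\perp^2=\langle r^2\rangle$ and $R_z^2=\langle z^2\rangle$. The angular momentum $\ell=\langle rv_\phi\rangle$ is conserved. The transverse and axial kinetic energies $T_\perp,T_z$ and the interaction energy $U=\langle h\rangle/2$ obey the virial identities

$$\frac{d^2R_\perp^2}{dt^2}=4T_\perp+4U,\qquad \frac{d^2R_z^2}{dt^2}=4T_z+2U.\tag{30}$$

Besides these we use only $\dot R_\perp(0)=\dot R_z(0)=0$ and the fact that $E=T_\perp+T_z+U$ never exceeds its initial value. The argument up to (33) therefore holds both for hydrodynamic flows, including those with shocks, and for the full Gross-Pitaevskii equation with vortices. It combines the moment method [16] with the idea of a best-matching profile from the theory of nonlinear diffusion [17].

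We define three excess energies,

$$D_\perp=T_\perp-\frac{\dot R_\perp^2}{2}-\frac{\ell^2}{2R_\perp^2},\qquad D_z=T_z-\frac{\dot R_z^2}{2},\qquad D_U=U-\frac{C}{R_\perp^2R_z},\tag{31}$$

with $C=15gN/(98\sqrt7\,\pi M)$. The first two are nonnegative by Bessel's inequality, applied to the projections of the velocity on $r\mathbf e_r$, $r\mathbf e_\phi$, and $z\mathbf e_z$.

For the third, let $n_p=\max(\Pi,0)$, where $\Pi$ is the inverted parabola in $r$ and $z$ for which $n_p$ has the same $N$, $R_\perp$, and $R_z$ as $n$. Then

$$\int(n^2-n_p^2)\ge2\int n_p(n-n_p)\ge2\int\Pi\,(n-n_p)=0.$$

The interaction energy of $n_p$ is $C/(R_\perp^2R_z)$, so $D_U\ge0$.

Equations (30) now take the form

$$\ddot R_\perp=\frac{\ell^2}{R_\perp^3}+\frac{2C}{R_\perp^3R_z}+\frac{2(D_\perp+D_U)}{R_\perp},\qquad \ddot R_z=\frac{C}{R_\perp^2R_z^2}+\frac{2D_z+D_U}{R_z}.\tag{32}$$

In particular, both radii are convex and increasing. With $D=D_\perp+D_z+D_U$, it follows from (31) and (32) that

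$$\frac{d}{dt}(E-D)=\frac{2\dot R_\perp}{R_\perp}(D_\perp+D_U)+\frac{\dot R_z}{R_z}(2D_z+D_U)\ge0,\qquad\text{so}\qquad D(t)\le D(0).\tag{33}$$

Thus the terms which a scaling ansatz omits are controlled at all times by the initial excess energy.

For the equilibrium (3) we have $\ell=\Omega R_\perp^2$ and $D_\perp=D_z=0$ at $t=0$. Equation (6) gives $U=\omega_r^2R_\perp^2/2=\omega_z^2R_z^2$ there. Let $\theta\le1$ be the initial value of $C/(R_\perp^2R_zU)$, so that $D(0)=(1-\theta)U(0)$. The scaling parameters $b_{\perp,z}=R_{\perp,z}(t)/R_{\perp,z}(0)$ then satisfy

$$\begin{aligned}0&\le\ddot b_\perp-\frac{\Omega^2}{b_\perp^3}-\frac{\theta\omega_r^2}{b_\perp^3b_z}\le\frac{(1-\theta)\,\omega_r^2}{b_\perp},\\ 0&\le\ddot b_z-\frac{\theta\omega_z^2}{b_\perp^2b_z^2}\le\frac{2(1-\theta)\,\omega_z^2}{b_z}.\end{aligned}\tag{34}$$

In a harmonic trap $\theta=1$, and (34) reduces to the known scaling equations [18] with a centrifugal term. Even for the purely quartic confinement at $\Omega=\omega_\perp$, Eq. (7) and $\int n^2=8N^2/(3\pi^2SZ)$ give

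$$\theta=\frac{675\,\pi^2\sqrt6}{6272\sqrt7}=0.983.$$

Explicit bounds follow. For the upper radial bound we use $d^2R_\perp^2/dt^2\le4E(0)$. For the lower one we note that $\ddot b_\perp\ge\Omega_-^2/b_\perp^3$ up to time $t$, with $\Omega_-$ as defined below. Multiplying by $\dot b_\perp$ and integrating gives $\dot b_\perp^2\ge\Omega_-^2(1-b_\perp^{-2})$, hence $d^2b_\perp^2/dt^2\ge2\Omega_-^2$. Therefore

$$1+\Omega_-^2t^2\le b_\perp^2\le1+\Omega_+^2t^2,\qquad \Omega_+^2=\Omega^2+\omega_r^2,\qquad \Omega_-^2=\Omega^2+\frac{\theta\omega_r^2}{b_z(t)}.\tag{35}$$

In $\Omega_-$ one may replace $b_z(t)$ by any upper bound, or simply use $\Omega_-=\Omega$.

For the axial direction let $\chi$ be the time integral of the middle expression in the second line of (34). Then $\chi\le2(1-\theta)\omega_z^2t$. Moreover $0\le\chi\le\dot b_z$, so (33) gives $R_z(0)^2\chi\dot\chi\le d(E-D)/dt$ and thus $\chi^2\le2(1-\theta)\omega_z^2$. Integrating (34) twice and using (35) and the monotonicity of $b_z$, we obtain

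$$\frac{\theta\omega_z^2\,G(\Omega_+,t)}{b_z^2}\le b_z-1\le\theta\omega_z^2\,G(\Omega_-,t)+\min\Big\{(1-\theta)\omega_z^2t^2,\ \sqrt{2(1-\theta)}\,\omega_zt\Big\},\tag{36}$$

where $G(\omega,t)=\big[\omega t\arctan\omega t-\frac12\ln(1+\omega^2t^2)\big]/\omega^2$.

Equations (35) and (36) enclose the aspect ratio $R_\perp/R_z=\sqrt2\,\omega_zb_\perp/(\omega_rb_z)$ at all times. Both radii are strictly convex and their velocities are bounded by the energy, so this ratio has a finite positive limit.

For the Paris trap at $\Omega=\omega_\perp$ and a time of flight of 18 ms we find

$$7.6<b_\perp<7.8,\qquad 1.16<b_z<1.27,\qquad 4.9<R_\perp/R_z<5.5.$$

The expansion equation of Ref. [5] contains the centrifugal term $\Omega^2b_\perp$ instead of $\Omega^2/b_\perp^3$. It leads to $b_\perp\ge\cosh\Omega t\approx760$, which is excluded by (35).

## V. Conclusions

We have analyzed the three-dimensional hydrodynamics of a BEC rotating in a harmonic plus quartic trap. The equilibrium is linearly stable on both sides of the transition to a ring. The three Gaussian frequencies of Ref. [5] are replaced by the exact means and variances (14)–(16), and every axisymmetric oscillation obeys the relation (17). In the elongated limit the breathing mode broadens into a band, whose shape at critical rotation is (19).

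For the ring, (24) and (25) bound the acoustic frequencies from both sides. Equation (26) gives the curvature correction to the fundamental branch, and (29) gives the slow waves. These results extend the planar theory [6,7] to three dimensions and add error bounds to it. For the free expansion, (35) and (36) bound both widths without assuming a self-similar flow.

We have not classified the full spectrum in the inertial band. Corrections to the frequencies from the quantum pressure and from individual vortices also remain open. They may be noticeable in the Paris trap, where the chemical potential at critical rotation is only about $4\hbar\omega_\perp$.
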